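\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\rm (\alph*)}}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tV}{{\mathtt V}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\dd}{{\mathtt d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
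\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Nets of standard subspaces on extended admissible Lie groups: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(G = \Heis(V,\Omega) \rtimes (L \times \R_+^\times)\) be an extended admissible Lie group with an Euler element \(h\), and let \((\pi,\cH)\) be an irreducible antiunitary positive energy representation of \(G_\tau\). A theorem of Oeh provides a cyclic space of distribution vectors which generates a net of standard subspaces and is invariant under \(L^\tau\) and a Lagrangian subgroup \(V_1\) of the Heisenberg group.

We prove this theorem by integrating matrix coefficients over \(V_1\). The argument rests on the Weyl relations and the spectral theorem. It uses neither admissibility nor irreducibility, and the positive energy condition can be replaced by the absence of non-zero fixed vectors for the center of the Heisenberg group.
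\end{abstract}

\section{Introduction}
\label{sec:intro}

Second quantization reduces the construction of free nets of local observables in Algebraic Quantum Field Theory to a problem about real subspaces of a Hilbert space \(\cH\). The relevant subspaces are the \emph{standard} ones, i.e.\ the closed real subspaces \(\tV\) for which \(\tV \cap i\tV = \{0\}\) and \(\tV + i\tV\) is dense. Following Brunetti, Guido and Longo \cite{BGL02}, one obtains them from group representations. Let \(\tau_G\) be an involution of a Lie group \(G\) which fixes an element \(h\) of the Lie algebra \(\g\), and let \((\pi,\cH)\) be an antiunitary representation of \(G_\tau = G \rtimes \{\1,\tau_G\}\). Then
\begin{equation}
  \label{eq:bgl}
  J := \pi(\tau_G), \qquad \Delta^{-it/2\pi} := \pi(\exp th), \qquad \tV := \Fix(J\Delta^{1/2})
\end{equation}
defines a standard subspace. We denote its symplectic complement by \(\tV'\).

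Neeb and \'Olafsson \cite{NO21} embed \(\tV\) into a net by means of distribution vectors. A real subspace \(\sE \subset \cH^{-\infty}\) assigns to each open set \(\cO \subset G\) the space
\[\sH_\sE(\cO) := \overline{\spann_\R\, \pi^{-\infty}(C_c^\infty(\cO,\R))\sE}.\]
Suppose that \(h\) is an Euler element inducing \(\tau_G\) and that \(\g\) is spanned by \(h\) and the positive cone of \(\pi\). Their method then yields a net of cyclic subspaces taking the value \(\tV\) on a wedge domain, once \(\sE\) has the following properties (cf.\ \cite[Thm.\ 4.2]{Oeh22} for the full statement):
\begin{enumerate}[label={\rm (C\arabic*)}]
  \item \(\sE \subset \tV^{-\infty} := \{\eta \in \cH^{-\infty} : \eta(\tV' \cap \cH^\infty) \subset \R\}\).
  \item \(\exp(\R h)\) leaves \(\sE\) invariant.
  \item \(\sE\) is \emph{\(G\)-cyclic}, i.e.\ the complex span of \(\pi^{-\infty}(C_c^\infty(G))\sE\) is dense in \(\cH\).
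\end{enumerate}

In \cite{NO21}, such spaces are constructed for reductive groups. Oeh \cite{Oeh22} treats the extended admissible groups \(G = \Heis(V,\Omega) \rtimes (L \times \R_+^\times)\), for which \(h\) splits \(V\) into two Lagrangian subspaces \(V_{\pm 1}\). His main result \cite[Thm.\ 4.18]{Oeh22} states that, for irreducible representations of strictly positive energy, there is a space \(\sE\) with (C1)--(C3) which is invariant under \(L^\tau\) and \(V_1\). Invariance properties of this kind matter when nets are transferred to homogeneous spaces. The difficult one is the invariance under \(V_1\), since \(\sE = \tV\) meets all the other requirements.

The proof in \cite{Oeh22} classifies the positive energy representations of \(\Heis(V,\Omega) \rtimes \R_+^\times\) and factors \(\pi\) into a metaplectic part and a highest weight part. It finds distribution vectors for the first factor by explicit computation and takes those for the second from \cite[Thm.\ 5.3]{NO21}. It then controls their tensor products with the help of invariant cones and endomorphism semigroups of standard subspaces. More general constructions of nets on Lie groups have since been given in \cite{BN25} and \cite[Sec.\ 5.4]{Ne25}, but we know of no other proof of Oeh's theorem that includes the invariance statement.

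In this paper, we prove the theorem without decomposing the representation. Let \(n = \dim V_1\), let \(Z\) be the selfadjoint generator of the center of \(\Heis(V,\Omega)\), and write \(\pi(\exp th) = e^{itA}\). The distribution vectors we need are
\[\eta_\xi(\zeta) = \int_{V_1} \la e^{\frac{\pi}{2}A - A^2}\zeta,\ \pi(\exp x)Z^{n+1}\xi\ra\, dx, \qquad \xi,\zeta \in \cH^\infty.\]
The power of \(Z\) makes the integral converge, the integration makes \(\eta_\xi\) invariant under \(V_1\), and the function of \(A\) places \(\eta_\xi\) in \(\tV^{-\infty}\) whenever \(J\xi = \xi\). Cyclicity follows by Fourier inversion.

Each of these devices has a history. The passage between \(J\)-fixed vectors and standard subspaces by \(\Delta^{\pm 1/4}\) is described in \cite[Prop.\ 2.1]{NOO21} and underlies the constructions in \cite{FNO23} and \cite{BN25}. Regularization by Gaussians is classical in modular theory and has been developed for distribution vectors in \cite[Sec.\ 3]{BN24}. Integrating matrix coefficients over a subgroup is a familiar source of invariant functionals (cf.\ e.g.\ \cite{Li89}). Our contribution is to combine them in the formula above.

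\subsection*{Contents of the paper}

Section \ref{sec:groups} fixes the setting and lists the commutation relations. In Section \ref{sec:dist}, we construct the vectors \(\eta_\xi\) and show that their translates separate smooth vectors. The main result, Theorem \ref{thm:main}, follows in Section \ref{sec:nets}. No result of \cite{Oeh22} or \cite{NO21} enters the proofs.

\subsection*{Notation and conventions}

\begin{itemize}
  \item Scalar products are antilinear in the first variable. Representations are strongly continuous. For \(x \in \g\), the skew-adjoint generator of \(\pi(\exp tx)\) is denoted by \(\partial\pi(x)\).
  \item \(\cH^\infty\) is the space of smooth vectors, with the seminorms \(\|\dd\pi(D)\cdot\|\) for \(D\) in the enveloping algebra. It is invariant under \(\pi(G_\tau)\) and is a core for every \(\partial\pi(x)\).
  \item \(\cH^{-\infty}\) is the space of continuous antilinear functionals on \(\cH^\infty\), with the action \(\pi^{-\infty}(g)\eta = \eta \circ \pi(g^{-1})\) of \(G\). For \(\varphi \in C_c^\infty(G)\), the vector \(\pi^{-\infty}(\varphi)\eta \in \cH\) is determined by \(\la v, \pi^{-\infty}(\varphi)\eta\ra = \eta(\pi(\varphi^*)v)\) for \(v \in \cH\). Here \(\pi(\varphi)\) is formed with a left Haar measure, and \(\varphi \mapsto \varphi^*\) is the involution of the convolution algebra \(C_c^\infty(G)\).
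  \item On \(\R^n\), we write \(|x|\) for the euclidean norm and \(|x|_\infty\) for the maximum norm.
\end{itemize}

\section{Extended admissible Lie groups}
\label{sec:groups}

We work with the following data:
\begin{enumerate}[label={\rm (A\arabic*)}]
  \item \((V,\Omega)\) is a finite-dimensional real symplectic vector space, on which a 1-connected Lie group \(L\) acts by linear symplectic maps, and
  \[G := \Heis(V,\Omega) \rtimes (L \times \R_+^\times).\]
  The Heisenberg algebra is \(V \oplus \R z\) with \([v,w] = \Omega(v,w)z\). An element \(r \in \R_+^\times\) acts by \(r\) on \(V\) and by \(r^2\) on \(\R z\). We write \(\id_V \in \g\) for the generator of these dilations and \(\fl\) for the Lie algebra of \(L\).
  \item \(h = h_\fl + \frac12 \id_V\), with \(h_\fl \in \fl\), is an \emph{Euler element} of \(\g\), i.e.\ \(\ad h\) is diagonalizable with eigenvalues in \(\{-1,0,1\}\). The involution \(\tau_G\) of \(G\) integrates \(\tau := e^{i\pi \ad h}\), and \(L^\tau\) is its group of fixed points in \(L\).
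  \item \((\pi,\cH)\) is an antiunitary representation of \(G_\tau\) for which \(Z := -i\partial\pi(z)\) is injective. The objects \(J\), \(\Delta\) and \(\tV\) are given by \eqref{eq:bgl}.
\end{enumerate}

\begin{rem}
  \label{rem:setting}
  These assumptions hold in the setting of \cite[Sec.\ 4.3]{Oeh22}. There, in addition, \(\Heis(V,\Omega) \rtimes L\) is admissible, \(\pi\) is irreducible with discrete kernel, the positive cone of \(\pi\) spans \(V + \R z + \fl\), and \(Z\) is strictly positive.
\end{rem}

Apart from the spectral theorem and the properties of smooth vectors recalled above, we use two general facts:
\begin{enumerate}[label={\rm (F\arabic*)}]
  \item If \(\tV = \Fix(J\Delta^{1/2})\) is a standard subspace with modular objects \((\Delta,J)\), then \(\tV' = \Fix(J\Delta^{-1/2})\) (cf.\ \cite[Sec.\ 3]{Lo08}).
  \item The fixed point group of an automorphism of finite order of a 1-connected Lie group is connected (cf.\ \cite[Cor.\ B.3]{Ne21}).
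\end{enumerate}

By (A2), the element \(h_\fl\) is diagonalizable on \(V\) with eigenvalues in \(\{-\frac32,-\frac12,\frac12\}\). Two of its eigenspaces are \(\Omega\)-orthogonal unless the eigenvalues add up to zero. Since \(\Omega\) is non-degenerate, we obtain \(V = V_1 \oplus V_{-1}\), where the eigenspaces \(V_{\pm 1}\) for \(\pm\frac12\) are isotropic and dual to each other. We choose dual bases and identify both spaces with \(\R^n\). For \(x \in V_1\) and \(y \in V_{-1}\), we then have
\[[x,y] = (x \cdot y)z, \qquad [h,x] = x, \qquad [h,y] = 0, \qquad [h,z] = z.\]
In particular, \(\tau(x) = -x\) and \(\tau(z) = -z\). As usual, we identify \(V_1\) with the abelian subgroup \(\exp V_1\). Set
\[T_x := \pi(\exp x), \qquad R_y := \pi(\exp y), \qquad U_t := \pi(\exp th) =: e^{itA},\]
so that \(\Delta = e^{-2\pi A}\). Then \(T\) and \(R\) are unitary representations of \(\R^n\) commuting with \(Z\), and
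\begin{gather}
  R_y^{-1}T_xR_y = T_x\, e^{i(x\cdot y)Z}, \label{eq:weyl}\\
  U_tT_x = T_{e^tx}U_t, \qquad U_tR_y = R_yU_t, \label{eq:dil}\\
  JT_xJ = T_{-x}, \qquad JZJ = Z, \qquad JAJ = -A. \label{eq:conj}
\end{gather}
The last two identities follow from \(Je^{isZ}J = e^{-isZ}\) and \(JU_tJ = U_t\), because \(J\) is antilinear.

\section{Invariant distribution vectors}
\label{sec:dist}

Throughout this section, we assume (A1)--(A3) and \(n \geq 1\), and we put \(m := n+1\).

\subsection{The averaging construction}

The function \(k(s) := e^{\frac{\pi}{2}s - s^2}\) is a Schwartz function without zeros. Hence \(K := k(A)\) is bounded and injective, and
\begin{equation}
  \label{eq:K}
  K = \int_\R \kappa(t)U_t\,dt \qquad \text{for some Schwartz function } \kappa.
\end{equation}
By \eqref{eq:dil}, the operator \(K\) commutes with every \(R_y\).

\begin{lem}
  \label{lem:K}
  We have \(JK\zeta = K\zeta\) for all \(\zeta \in \tV'\).
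\end{lem}
\begin{proof}
  By (F1), we have \(J\zeta = \Delta^{-1/2}\zeta = e^{\pi A}\zeta\). Since \(k\) is real and \(k(-s)e^{\pi s} = k(s)\), it follows from \eqref{eq:conj} that \(JK\zeta = k(-A)J\zeta = k(-A)e^{\pi A}\zeta = K\zeta\).
\end{proof}

Let \(e_1,\ldots,e_n\) be the chosen basis of \(V_{-1}\) and let \(Y_j := \dd\pi(e_j)\). For \(\xi \in \cH^\infty\) and \(x \neq 0\), we define
\[p(\xi) := \max_{1 \leq j \leq n,\ 0 \leq \ell \leq m} \|Y_j^\ell\xi\| \qquad \text{and} \qquad w_\xi(x) := \min\big\{\|Z^m\xi\|,\ 2^mp(\xi)\,|x|_\infty^{-m}\big\}.\]
Then \(p\) is a continuous norm on \(\cH^\infty\), and \(w_\xi \in L^1(\R^n)\) because \(m > n\). The operators \(U_t\) and \(R_y\) commute with each \(Y_j\), and \(R_y\) commutes with \(Z\), so that
\begin{equation}
  \label{eq:inv}
  p(U_t\xi) = p(R_y\xi) = p(\xi) \qquad \text{and} \qquad w_{R_y\xi} = w_\xi.
\end{equation}

\begin{lem}
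  \label{lem:decay}
  For \(\zeta,\xi \in \cH^\infty\), \(t \in \R\) and \(x \neq 0\), we have
  \[|\la U_t\zeta, T_xZ^m\xi\ra| \leq p(\zeta)\,w_\xi(x) \qquad \text{and} \qquad |\la K\zeta, T_xZ^m\xi\ra| \leq \|\kappa\|_1\, p(\zeta)\,w_\xi(x).\]
\end{lem}
\begin{proof}
  By \eqref{eq:weyl}, we have \(\la \zeta, T_xe^{isx_jZ}\xi\ra = \la R_{se_j}\zeta, T_xR_{se_j}\xi\ra\) for \(s \in \R\). Differentiating \(m\) times at \(s = 0\) gives
  \[(ix_j)^m\la \zeta, T_xZ^m\xi\ra = \sum_{\ell=0}^m \binom{m}{\ell}\la Y_j^\ell\zeta, T_xY_j^{m-\ell}\xi\ra.\]
  The right-hand side has modulus at most \(2^mp(\zeta)p(\xi)\). Together with the Cauchy--Schwarz inequality, this proves the first estimate for \(t = 0\). It extends to all \(t\) by \eqref{eq:inv}, and the second estimate then follows from \eqref{eq:K}.
\end{proof}

\begin{definition}
  For \(\xi,\zeta \in \cH^\infty\), we set
  \begin{equation}
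    \label{eq:eta}
    \eta_\xi(\zeta) := \int_{\R^n}\la K\zeta, T_xZ^m\xi\ra\,dx = \int_\R \overline{\kappa(t)}\int_{\R^n}\la U_t\zeta, T_xZ^m\xi\ra\,dx\,dt.
  \end{equation}
  By Lemma \ref{lem:decay}, both integrals converge absolutely, so that they agree by Fubini's Theorem, and \(|\eta_\xi(\zeta)| \leq \|\kappa\|_1\|w_\xi\|_1\,p(\zeta)\). Thus \(\xi \mapsto \eta_\xi\) is a linear map \(\cH^\infty \to \cH^{-\infty}\).
\end{definition}

\begin{prop}
  \label{prop:eta}
  Let \(\xi \in \cH^\infty\).
  \begin{enumerate}
    \item The distribution vector \(\eta_\xi\) is fixed by \(V_1\).
    \item If \(J\xi = \xi\), then \(\eta_\xi \in \tV^{-\infty}\).
  \end{enumerate}
\end{prop}
\begin{proof}
  (a) For \(a \in V_1\), relation \eqref{eq:dil} gives \(\la U_tT_a\zeta, T_xZ^m\xi\ra = \la U_t\zeta, T_{x - e^ta}Z^m\xi\ra\). Hence the inner integral on the right of \eqref{eq:eta} does not change when \(\zeta\) is replaced by \(T_a\zeta\).

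  (b) Let \(\zeta \in \tV' \cap \cH^\infty\). Lemma \ref{lem:K} and \eqref{eq:conj} imply
  \[\overline{\la K\zeta, T_xZ^m\xi\ra} = \la JK\zeta, JT_xZ^m\xi\ra = \la K\zeta, T_{-x}Z^m\xi\ra.\]
  Integrating over \(x\), we see that \(\eta_\xi(\zeta)\) is real.
\end{proof}

\subsection{Separation of smooth vectors}

The next argument is the usual proof of the Fourier inversion formula by Gaussian summation, with the operator \(Z\) in the place of Planck's constant.

\begin{prop}
  \label{prop:sep}
  Let \(\zeta \in \cH^\infty\). If \(\eta_\xi(R_y\zeta) = 0\) for all \(\xi \in \cH^\infty\) and \(y \in V_{-1}\), then \(\zeta = 0\).
\end{prop}
\begin{proof}
  Let \(v := K\zeta\) and \(\xi \in \cH^\infty\). Since \(R_y\) commutes with \(K\) and \(Z\), the assumption and \eqref{eq:weyl} yield
  \[0 = \eta_{R_y\xi}(R_y\zeta) = \int_{\R^n}\la v, T_x\,e^{i(x\cdot y)Z}Z^m\xi\ra\,dx \qquad \text{for all } y.\]
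  By Lemma \ref{lem:decay} and \eqref{eq:inv}, the integrand is bounded by \(\|\kappa\|_1p(\zeta)w_\xi(x)\), uniformly in \(y\). For \(\eps > 0\), we integrate over \(y\) against the Gaussian probability measure with Fourier transform \(a \mapsto e^{-|a|^2/\eps^2}\). By Fubini's Theorem and the spectral theorem, this replaces \(e^{i(x\cdot y)Z}\) by \(e^{-|x|^2Z^2/\eps^2}\). After substituting \(\eps x\) for \(x\) and dividing by \(\eps^n\), we obtain
  \[\int_{\R^n}\la v, T_{\eps x}\,e^{-|x|^2Z^2}Z^m\xi\ra\,dx = 0.\]
  With \(C := \sup_{\lambda \in \R}|\lambda|^me^{-\lambda^2}\), we have
  \[\|e^{-|x|^2Z^2}Z^m\xi\| \leq \min\big\{\|Z^m\xi\|,\ C\|\xi\|\,|x|^{-m}\big\},\]
  which is integrable. Letting \(\eps \to 0\), we conclude by dominated convergence that
  \begin{equation}
    \label{eq:limit}
    \int_{\R^n}\la v, e^{-|x|^2Z^2}Z^n(Z\xi)\ra\,dx = 0.
  \end{equation}

  For \(\lambda \neq 0\), the integral \(c := \int_{\R^n}e^{-|x|^2\lambda^2}|\lambda|^n\,dx\) is finite, positive and independent of \(\lambda\). We may therefore apply Fubini's Theorem to \(dx\) and the complex spectral measure of \(Z\) associated with the pair \((v,Z\xi)\). This turns \eqref{eq:limit} into
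  \[c\,\la \sgn(Z)^nv, Z\xi\ra = 0.\]
  As \(Z\) is selfadjoint and injective with core \(\cH^\infty\), the space \(Z\cH^\infty\) is dense and \(\sgn(Z)\) is unitary. Hence \(K\zeta = v = 0\), and the injectivity of \(K\) gives \(\zeta = 0\).
\end{proof}

\section{Nets of standard subspaces}
\label{sec:nets}

We can now prove the main result. In view of Remark \ref{rem:setting}, it contains \cite[Thm.\ 4.18]{Oeh22}.

\begin{thm}
  \label{thm:main}
  Assume {\rm (A1)--(A3)}. Then the real subspace
  \[\sE := \{\eta \in \tV^{-\infty} : \eta \circ T_x = \eta \text{ for all } x \in V_1\}\]
  satisfies {\rm (C1)--(C3)}. It is invariant under \(L^\tau \times \R_+^\times\) and fixed pointwise by \(V_1\).
\end{thm}
\begin{proof}
  Condition (C1) and the statement on \(V_1\) hold by definition.

  The group \(L^\tau \times \R_+^\times\) is connected by (F2), and its Lie algebra commutes with \(h\). Each of its elements \(g\) therefore satisfies \(\Ad(g)h = h\) and \(\tau_G(g) = g\). Thus \(\pi(g)\) commutes with \(\Delta\) and \(J\), so that \(g\) preserves \(\tV' \cap \cH^\infty\) and hence \(\tV^{-\infty}\). Moreover, \(\Ad(g)\) preserves \(V_1 = \{v \in V : [h,v] = v\}\), so that \(g\) maps \(V_1\)-fixed distribution vectors to \(V_1\)-fixed ones. This shows that \(\sE\) is invariant under \(L^\tau \times \R_+^\times\). Since this group contains \(\exp(\R h)\), we obtain (C2).

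  It remains to verify (C3). If \(n = 0\), it follows from \(\tV \subset \sE\), so let \(n \geq 1\). Every smooth vector is of the form \(\xi_1 + i\xi_2\) with \(J\)-fixed \(\xi_1,\xi_2 \in \cH^\infty\). By Proposition \ref{prop:eta}, we thus have \(\eta_\xi \in \sE + i\sE\) for all \(\xi \in \cH^\infty\). If \(u \in \cH\) is orthogonal to \(\pi^{-\infty}(C_c^\infty(G))\sE\), it follows that
  \[\eta_\xi(\pi(\varphi)u) = 0 \qquad \text{for all } \xi \in \cH^\infty \text{ and } \varphi \in C_c^\infty(G).\]
  The space \(\pi(C_c^\infty(G))u \subset \cH^\infty\) is invariant under \(\pi(G)\), and in particular under every \(R_y\). By Proposition \ref{prop:sep}, it is zero. Letting \(\varphi\) run through an approximate identity, we get \(u = 0\).
\end{proof}

\begin{rem}
  The passage from (C1)--(C3) to the net \(\sH_\sE\) in \cite[Thm.\ 4.2]{Oeh22} does not depend on how \(\sE\) was found. In the setting of \cite{Oeh22}, it therefore applies to the space in Theorem \ref{thm:main}. The assumption on the positive cone is needed only for this further step.
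\end{rem}

\section{Perspective}

Section \ref{sec:dist} involves only the solvable group \(\Heis(V,\Omega) \rtimes \exp(\R h)\), and the group \(L\) enters only because \(L^\tau\) fixes \(h\) and normalizes \(V_1\). This explains why no information about the representations of \(L\) is required. On the other hand, the method does not exhibit eigenvectors of the modular group in \(\sE\), as the explicit models in \cite[Sec.\ 4.2]{Oeh22} do.

If the center of the admissible Lie algebra has dimension greater than one, then \(h\) may grade it non-trivially (cf.\ \cite[Sec.\ 6]{Oeh22}), and \eqref{eq:weyl} involves several central generators. We have not treated this case. It would be interesting to know when a polynomial in these generators can take over the role of \(Z^{n+1}\).

\end{document}
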